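\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\ep{\varepsilon}

\begin{document}

\title[Non-uniform local limit theorems]
{A SHORT PROOF OF THE NON-UNIFORM \\
LOCAL LIMIT THEOREM WITH FRACTIONAL MOMENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-uniform Edgeworth expansions of Bobkov, Chistyakov and G\"otze for
densities of sums of i.i.d.\ random variables with a finite moment of real
order $s\geq 2$ are derived, with a smaller remainder, by an elementary
truncation argument. No estimates for derivatives of characteristic
functions, of integer or fractional order, are needed.
\end{abstract}

\maketitle

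\section{{\bf Introduction}}

Consider independent copies $X_1,X_2,\dots$ of a random variable $X$ with
mean zero and variance one, and write $\rho_n$ for the density of
$S_n=(X_1+\dots+X_n)/\sqrt n$ whenever there is one. Throughout, we assume that
$$
\E\,|X|^s<+\infty \quad\text{for some real } s\geq 2, \qquad m=[s].
$$
The cumulants $\gamma_3,\dots,\gamma_m$ of $X$ determine polynomials $P_k$
through the identity
\begin{equation}\label{Pk}
\exp\bigg\{\sum_{j=3}^m\frac{\gamma_j}{j!}\,z^j\tau^{j-2}\bigg\}
=1+\sum_{k=1}^\infty P_k(z)\,\tau^k .
\end{equation}
With $\varphi$ the standard normal density, the Edgeworth approximation
to $\rho_n$ is
$$
\varphi_m(x)=\varphi(x)+\sum_{k=1}^{m-2}q_k(x)\,n^{-k/2},\qquad
q_k=P_k\Big(-\frac{d}{dx}\Big)\varphi .
$$
Its accuracy will be measured by
$$
\delta_n=n^{-(m-1)/2}+n\,\E\min\big\{|Y|^s,|Y|^{m+1}\big\},\qquad
Y=\frac{X}{\sqrt n}.
$$
Put $\psi(t)=\E\,|X|^s1_{\{|X|>t\}}$. Splitting the expectation at
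$|X|=n^{1/4}$, we see that
\begin{equation}\label{delta}
n^{(s-2)/2}\,\delta_n\,\leq\,(1+\psi(0))\,n^{-(m+1-s)/4}+\psi(n^{1/4})
\,\longrightarrow\,0 .
\end{equation}

The purpose of this note is to give a short proof of the following statement.

\begin{theorem}\label{T1}
Let $S_{n_0}$ have a density bounded by $M$. Then, for all large $n$, the
sum $S_n$ has a continuous density, and
\begin{equation}\label{main}
\sup_x\ (1+|x|)^s\,|\rho_n(x)-\varphi_m(x)|\,\leq\,C\delta_n
\,=\,o\big(n^{-(s-2)/2}\big).
\end{equation}
The constant $C$ and the threshold for $n$ depend only on $s$, $n_0$, $M$
and $\psi$.
\end{theorem}

For integer $s\geq3$ this is a theorem of Petrov [Pe1]; see also [Pe2].
For real $s\geq 2$, Bobkov, Chistyakov and G\"otze [B-C-G, Theorem 1.1],
motivated by the entropic central limit theorem, showed that uniformly in $x$
\begin{align*}
(1+|x|^m)(\rho_n(x)-\varphi_m(x))&=o\big(n^{-(s-2)/2}\big),\\
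(1+|x|^s)(\rho_n(x)-\varphi_m(x))&=o\big(n^{-(s-2)/2}\big)\\
&\quad+(1+|x|^{s-m})\big(O(n^{-(m-1)/2})+o(n^{-(s-2)})\big).
\end{align*}
Both relations follow from \eqref{main}, as does their uniformity over
distributions with given $n_0$, $M$ and $\psi$. Moreover, the term that grows
with $|x|$ may be deleted. In the range $2\leq s<3$, where
$\varphi_m=\varphi$, non-uniform local estimates were studied earlier by
Maejima [M].

The same argument gives the version for unbounded densities
[B-C-G, Theorem 1.2], with the same improvement.

\begin{theorem}\label{T2}
Let $S_{n_0}$ have a density, and let $0<c<1$. There are probability
densities $\widetilde\rho_n$, $n\geq n_0$, such that

\smallskip
$a)$ for large $n$, \eqref{main} holds for $\widetilde\rho_n$, with $C$
independent of $n$;

$b)$ for large $n$, $\int|\widetilde\rho_n-\rho_n|\,dx<c^n$;

$c)$ $\widetilde\rho_n=\rho_n$ a.e.\ whenever $\rho_n$ is essentially bounded.
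\end{theorem}

In [B-C-G], the weight $|x|^s$ is produced by expanding $m$ derivatives of
the characteristic function of $S_n$ and then taking a Liouville derivative
of order $s-m$. We bypass both steps, and in particular neither use nor
reprove the auxiliary Theorem 1.3 of that paper. Instead, let $p_n$ be the
density of the measure
$$
I\mapsto\P\Big\{S_n\in I,\ \max_{j\leq n}|X_j|\leq\sqrt n\Big\}.
$$
Its Laplace transform is entire. The usual proof of the \emph{uniform} local
limit theorem may therefore be carried out on the lines ${\rm Re}\,z=\pm1$
in place of the imaginary axis, and this yields the weight $e^{|x|}$.

\begin{theorem}\label{T3}
Let $S_{n_0}$ have a density, and let $0<c<1$. For large $n$, one can write
$p_n=g_n+h_n$, where $g_n,h_n\geq0$, $g_n$ is continuous, and
$$
|g_n(x)-\varphi_m(x)|\leq C\delta_n\,e^{-|x|}\quad(x\in\R),\qquad
\int h_n\,dx\leq c^n .
$$
If $\rho_{n_0}$ is bounded, then $h_n=0$.
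\end{theorem}

What is left, $\rho_n-p_n$, needs no Fourier analysis. It is non-negative,
and removing one large summand bounds it in terms of $\rho_{n-1}$ with the
small factor $\delta_n$. An induction on $n$ then finishes the proof.

Several ingredients are borrowed. Truncation followed by Cram\'er's
exponential tilting is Nagaev's method [N] for non-uniform Berry--Esseen
bounds; see [Pi] for an account. A truncation level and an exponential weight
that do not depend on $x$ are used for distribution functions by Chen and
Shao [C-S]. Remainders of the type $\delta_n$ occur in Osipov's expansions
(see [Pe2, Chapter VI]). The use of Cauchy's inequalities in Section 3 and of
a binomial decomposition in Section 4 follows [B-C-G]; the latter device is
older, cf.\ [S-M]. What makes truncation work here for densities is the
recursion of Section 5.

\medskip
{\it Contents}

\smallskip
1. Introduction.

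2. Truncated summands. The function $a(z)$.

3. Edgeworth-type expansion for the powers $a(z)^n$.

4. Proof of Theorem 1.3.

5. Large summands. Proof of Theorems 1.1 and 1.2.

\section{{\bf Truncated Summands. The Function $a(z)$}}

The following conventions are in force for the rest of the paper. Put $d=n_0$.
It is enough to treat $0<c\leq\frac13$; in Theorem \ref{T1} we set $c=\frac13$.
Fix $M\geq1$ so large that
\begin{equation}\label{b}
b=\int(\rho_d-M)^+\,dx\leq(c/2)^d .
\end{equation}
If $\rho_d$ is bounded, $M$ is taken to be a bound for it, so that $b=0$.
The letter $C$ denotes positive constants that may change from one
occurrence to the next. These constants, and the meaning of ``large $n$'',
depend only on $s,d,M,c$ and $\psi$. Note that the moments and cumulants of
$X$ up to order $m$ are bounded in terms of $s$ and $\psi(0)$.

We always write $z=\sigma+it$ with $\sigma=\pm1$ and $t\in\R$, so that
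$|z|\geq1$, and we put $\hat f(z)=\int e^{zx}f(x)\,dx$. Let $\mu$ be the
restriction to $[-1,1]$ of the law of $Y=X/\sqrt n$, without normalization,
and let
$$
a(z)=\int e^{zy}\,d\mu(y)=\E\,e^{zY}1_{\{|Y|\leq1\}} .
$$
Thus $p_n$ is the density of $\mu^{*n}$, and $\hat p_n=a^n$.

\begin{lemma}\label{L1}
There is $\kappa=\kappa(d,M)\in(0,\frac12]$ such that, for all $n$ and $t$,
$$
|a(z)|\leq\exp\Big\{\frac{C-\kappa\min(t^2,n)}{n}\Big\}.
$$
\end{lemma}

\begin{proof}
The characteristic function $v$ of $X$ satisfies
\begin{equation}\label{sep}
|v(u)|\leq1-2\kappa\min(u^2,1),\qquad u\in\R .
\end{equation}
This is a standard bound of Statulevi\v{c}ius type (cf.\ [B-G, Section 3]);
we verify it in order to control $\kappa$. For $u>0$, put $w=u\sqrt d$ and
$\eta=\min(u,1)/(24M)$, and choose $\vartheta$ with
$|v(u)|^d=\E\cos(wS_d-\vartheta)$. The set $J$ of those $x\in[-2,2]$ for which
$wx-\vartheta$ is within $\eta$ of $2\pi\Z$ is covered by at most $w+2$
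intervals of length $2\eta/w$. So it has measure at most $1/(4M)$, and
$\P\{S_d\in J\}\leq\frac14+b\leq\frac12$. Since
$\P\{|S_d|>2\}\leq\frac14$, we get
$$
d\,(1-|v(u)|)\geq1-|v(u)|^d\geq\tfrac14\,(1-\cos\eta)\geq\eta^2/12,
$$
which is \eqref{sep}.

Now put $T=\min(|t|,\sqrt n)$. For all real $y$,
$|e^{\sigma y}1_{\{|y|\leq1\}}-1-\sigma y|\leq2y^2$. Also
$|\E\,Ye^{itY}|\leq T/n$, because $\E\,|Y|\leq1/\sqrt n$ and
$|\E\,Ye^{itY}|=|\E\,Y(e^{itY}-1)|\leq|t|/n$. Hence
$$
|a(z)|\leq|v(t/\sqrt n)|+\frac{T+2}{n}
\leq1+\frac{2+T-2\kappa T^2}{n}\leq1+\frac{C-\kappa T^2}{n},
$$
and it remains to use $1+x\leq e^x$.
\end{proof}

\section{{\bf Edgeworth-type Expansion for the Powers $a(z)^n$}}

Integration by parts gives
\begin{equation}\label{phihat}
\hat\varphi_m(z)=e^{z^2/2}\bigg(1+\sum_{k=1}^{m-2}P_k(z)\,n^{-k/2}\bigg).
\end{equation}

\begin{proposition}\label{P1}
If $n\geq2$ and $|t|\leq n^{1/6}$, then
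$$
|a(z)^n-\hat\varphi_m(z)|\leq C\delta_n\,|z|^{3m}\,e^{-\kappa t^2/2}.
$$
\end{proposition}

\begin{proof}
We compare both functions with $a_0(z)^n$, where
$$
a_0(z)=e^{K(z/\sqrt n)},\qquad
K(\zeta)=\frac{\zeta^2}{2}+\sum_{j=3}^m\frac{\gamma_j}{j!}\,\zeta^j .
$$

Let $W(\tau)$ be the exponent in \eqref{Pk}, so that
$a_0(z)^n=e^{z^2/2}e^{W(1/\sqrt n)}$. In the disc $|\tau|\leq R=6|z|^{-3}$ we
have $|z^j\tau^{j-2}|\leq6^{j-2}$ for $j\geq3$, and thus $|W(\tau)|\leq C$.
By Cauchy's inequalities, $|P_k(z)|\leq CR^{-k}$ for all $k$. Since
$|z|^3\leq3\sqrt n$, we have $1/\sqrt n\leq R/2$. Summing the terms of
\eqref{Pk} with $k\geq m-1$, we obtain
\begin{equation}\label{first}
|a_0(z)^n-\hat\varphi_m(z)|\leq Cn^{-(m-1)/2}\,|z|^{3(m-1)}\,e^{-t^2/2}.
\end{equation}
The bound on $W$ also gives $|a_0(z)|\leq\exp\{(C-t^2/2)/n\}$.

Next, let $Q(\zeta)=\sum_{j=0}^m\zeta^j/j!$. For all real $y$,
$$
\big|e^{zy}1_{\{|y|\leq1\}}-Q(zy)\big|
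\leq e\,|z|^{m+1}\min\big\{|y|^s,|y|^{m+1}\big\}.
$$
For $|y|\leq1$ this is Taylor's formula, as $|{\rm Re}(zy)|\leq1$. For $|y|>1$
it follows from $|Q(zy)|\leq e\,|zy|^m$. On the other hand, by the definition
of the cumulants, the entire function $e^{K(\zeta)}-\E\,Q(\zeta X)$ has a zero
of order at least $m+1$ at the origin. It is thus bounded by
$C|\zeta|^{m+1}$ in the disc $|\zeta|\leq2$, which contains $z/\sqrt n$.
Consequently, both $a(z)$ and $a_0(z)$ differ from $\E\,Q(zY)$ by at most
$C|z|^{m+1}\delta_n/n$. By Lemma \ref{L1},
$$
|a^n-a_0^n|\leq n\,|a-a_0|\,\max(|a|,|a_0|)^{n-1}
\leq C\delta_n\,|z|^{m+1}e^{-\kappa t^2/2}.
$$
Adding \eqref{first} completes the proof.
\end{proof}

\section{{\bf Proof of Theorem 1.3}}

{\bf The decomposition.}
The measure $\mu^{*d}$ has a density $f$ that vanishes outside $[-d,d]$ and
satisfies $f(x)\leq\sqrt{n/d}\,\rho_d(x\sqrt{n/d})$. Put
$f_1=\min(f,M\sqrt n)$ and $f_2=f-f_1$. Then $\int f_2\,dx\leq b$.
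Write $n=\ell d+r$ with $0\leq r<d$, and assume that $n\geq4d$. From the
binomial expansion of $p_n=\mu^{*r}*(f_1+f_2)^{*\ell}$ we set aside the two
terms with fewer than two factors $f_1$:
$$
h_n=\mu^{*r}*\big(f_2^{*\ell}+\ell\,f_1*f_2^{*(\ell-1)}\big),\qquad
g_n=p_n-h_n\geq0 .
$$
If $\rho_d$ is bounded, then $f_2=0$ and $h_n=0$. In general, by \eqref{b},
$$
\int h_n\,dx\leq(\ell+1)\,b^{\ell-1}\leq(n+1)(c/2)^{n-2d}\leq c^n
$$
for large $n$.

\medskip
{\bf The inversion.}
It suffices to show that, for $\sigma=\pm1$ and large $n$,
\begin{equation}\label{int}
\int_{-\infty}^{+\infty}
|\hat g_n(\sigma+it)-\hat\varphi_m(\sigma+it)|\,dt\leq C\delta_n .
\end{equation}
Indeed, the difference under the integral is the Fourier transform of the
integrable function $e^{\sigma x}(g_n(x)-\varphi_m(x))$. So \eqref{int}
implies that $g_n$ has a continuous version, and that
$e^{\sigma x}|g_n(x)-\varphi_m(x)|\leq C\delta_n$ for both signs $\sigma$.

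\medskip
{\bf The region $|t|\leq n^{1/6}$.}
As $h_n$ vanishes outside $[-n,n]$, we have
$|\hat g_n-a^n|=|\hat h_n|\leq e^nc^n\leq(e/3)^n$. By Proposition \ref{P1},
this region contributes at most $C\delta_n+2n^{1/6}(e/3)^n$ to \eqref{int}.

\medskip
{\bf The region $|t|>n^{1/6}$.}
Put $\theta=\exp\{-\kappa n^{-2/3}/2\}\geq\frac12$. For large $n$,
Lemma \ref{L1} gives $|a(z)|\leq\theta$. The numbers $A=\hat f(z)=a(z)^d$ and
$B=\hat f_2(z)$ then both have modulus at most $\theta^d$, since
$|B|\leq e^db\leq2^{-d}$. By Taylor's formula for $\zeta^\ell$ on the segment
from $B$ to $A$,
$$
|\hat g_n(z)|=|a(z)|^r\,\big|A^\ell-B^\ell-\ell B^{\ell-1}(A-B)\big|
\leq n^2\,\theta^{\,n-2d}\,|A-B|^2 .
$$
Here $A-B=\hat f_1(z)$, and by Plancherel's theorem
$$
\int|\hat f_1(\sigma+it)|^2\,dt=2\pi\int e^{2\sigma x}f_1(x)^2\,dx
\leq2\pi e^{2d}M\sqrt n .
$$
Hence the integral of $|\hat g_n|$ over the region is at most
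$Cn^{5/2}\exp\{-\kappa n^{1/3}/4\}$. By \eqref{phihat}, that of
$|\hat\varphi_m|$ is at most $C\exp\{-n^{1/3}/4\}$.

Since $\delta_n\geq n^{-(m-1)/2}$, these bounds give \eqref{int}, and
Theorem \ref{T3} follows. \qed

\section{{\bf Large Summands. Proof of Theorems 1.1 and 1.2}}

Let $\omega(x)=(1+|x|)^{-s}$. By Theorem \ref{T3} and \eqref{delta}, we may
fix $N\geq2d$ and then a constant $D$ so that, for all $n\geq N$, the
conclusion of Theorem \ref{T3} holds and
$$
2^{s+2}\,\delta_n\leq c,\qquad g_n\leq D\omega .
$$
Note that $D$ may be increased without changing $N$. For $n\geq N$, put
$$
G_n=g_n+2^{s+2}D\,\delta_n\,\omega .
$$
Then $G_n\leq2D\omega$, and every function lying between $g_n$ and $G_n$ is
within $C\delta_n\omega$ of $\varphi_m$. Since $\rho_n\geq p_n\geq g_n$ a.e.,
it only remains to see by how much $\rho_n$ can exceed $G_n$.

\begin{lemma}\label{L2}
For $n>N$,
$$
\int(\rho_n-G_n)^+\,dx\,\leq\,\int h_n\,dx
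+\delta_n\int(\rho_{n-1}-2D\omega)^+\,dx .
$$
\end{lemma}

\begin{proof}
By the union bound and symmetry, for every Borel set $I$,
$$
\int_I(\rho_n-p_n)\,dx\leq n\,\P\{S_n\in I,\ |X_n|>\sqrt n\}.
$$
We have $S_n=S_{n-1}/\lambda+X_n/\sqrt n$ with
$\lambda=\sqrt{n/(n-1)}\in[1,2]$, and the two summands are independent.
Hence $\rho_n\leq p_n+L\rho_{n-1}$ a.e., where
$$
Lf(x)=n\lambda\,\E\,f\big(\lambda(x-Y)\big)\,1_{\{|Y|>1\}} .
$$
The operator $L$ is linear and positive. For $f\geq0$,
$$
\int Lf\,dx=n\,\P\{|Y|>1\}\int f\,dx\leq\delta_n\int f\,dx .
$$
In addition, for $|y|>1$,
$$
\omega(\lambda(x-y))\leq\omega(x-y)\leq(1+|y|)^s\,\omega(x)
\leq2^s|y|^s\,\omega(x),
$$
so that $L\omega\leq2^{s+1}\delta_n\,\omega$. Taking
$f=(\rho_{n-1}-2D\omega)^+$, we conclude that a.e.
$$
\rho_n\leq g_n+h_n+2D\,L\omega+Lf\leq G_n+h_n+Lf .
$$
The lemma follows on integrating $(\rho_n-G_n)^+\leq h_n+Lf$.
\end{proof}

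\begin{proof}[{\bf Proof of Theorem 1.1}]
For $n\geq2d$, write $S_n=U+V$ with $U=(X_1+\dots+X_d)/\sqrt n$. The variables
$U$ and $V$ are independent, and their densities are bounded by $M\sqrt n$.
So $\rho_n$ is continuous, being a convolution of two functions in $L^2$.
Inserting the inequality
$(1+|x|)^s\leq2^s\big((1+|y|)^s+(1+|x-y|)^s\big)$ in this convolution, we get
for the fixed index $n=N$
$$
(1+|x|)^s\rho_N(x)\leq2^sM\sqrt N\ \E\big[(1+|U|)^s+(1+|V|)^s\big]\leq C .
$$
Increasing $D$, we may thus assume that $\rho_N\leq2D\omega$.

Now let $n>N$ and $\rho_{n-1}\leq2D\omega$. Since $h_n=0$, Lemma \ref{L2} and
continuity give $\rho_n\leq G_n\leq2D\omega$. By induction,
$g_n\leq\rho_n\leq G_n$ everywhere for all $n>N$, which proves \eqref{main}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 1.2}]
If at least one of the densities $\rho_k$ is essentially bounded, take
$\widetilde\rho_n=\rho_n$ and apply Theorem \ref{T1}. Otherwise $c)$ imposes
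no condition.

Let $\ep_n=\int(\rho_n-G_n)^+\,dx$. Since $G_{n-1}\leq2D\omega$,
Lemma \ref{L2} gives $\ep_n\leq c^n+\frac c2\,\ep_{n-1}$ for $n>N$. As
$\ep_N\leq1$, it follows by induction that $\ep_n\leq2c^{\,n-N}$. Choose
versions of the densities with $\rho_n\geq g_n$ everywhere. For large $n$, put
$$
\widetilde\rho_n=\frac{\min(\rho_n,G_n)}{1-\ep_n},
$$
and let $\widetilde\rho_n=\rho_n$ for the finitely many remaining $n$.
These are probability densities. The numerator lies between $g_n$ and $G_n$,
and the normalization changes it by at most
$C\ep_n\omega\leq C\delta_n\omega$. This proves $a)$. Finally, for large $n$,
$$
\int|\widetilde\rho_n-\rho_n|\,dx\leq2\ep_n\leq4c^{\,n-N}<(3c)^n .
$$
Carrying out the construction with $c/3$ in place of $c$, we obtain $b)$.
\end{proof}

\end{document}
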